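\documentclass[reqno,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cyl}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sets of finite perimeter in Wiener spaces:\\
a short proof of the convergence to halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Figalli and Runa that the
blow-ups of a set of finite perimeter in a Wiener space converge to halfspaces,
in mean with respect to the perimeter measure. It rests on one integration by
parts and on the Wiener chaos expansion, and uses no finite-dimensional
geometric measure theory.
\end{abstract}

\section{Introduction}

Perimeters in a Banach space $X$ carrying a Gaussian measure $\gamma$ go back to
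Fukushima and Hino \cite{fuk,fukhino}; their structure was then studied in
\cite{hino,AMMP,AMP,AF,AFR}. Let $H$ be the Cameron-Martin space. A Borel set
$E\subset X$ has finite perimeter if there is an $H$-valued measure
$D_\gamma\chi_E$, of finite total variation, such that
\begin{equation}\label{eq:def}
\int_E\partial_h\phi\,d\gamma
=-\int_X\phi\,d\langle D_\gamma\chi_E,h\rangle_H+\int_E\phi\,\hat h\,d\gamma
\end{equation}
whenever $h\in H$ and $\phi$ is a $C^1$ cylindrical function, bounded together
with its gradient. The polar decomposition
$D_\gamma\chi_E=\nu_E|D_\gamma\chi_E|$ defines the inner unit normal $\nu_E$.

In $\R^n$, De~Giorgi \cite{DeG} proved that the blow-up of $E$ is a halfspace at
almost every point for the perimeter measure. In Wiener spaces, Ambrosio and
Figalli \cite{AF} showed that $T_t\chi_E\to1/2$ in $L^1(|D_\gamma\chi_E|)$ as
$t\downarrow0$, where $T_t$ is the Ornstein-Uhlenbeck semigroup, and asked for a
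counterpart of De~Giorgi's theorem. The answer is the following result of
Ambrosio, Figalli and Runa \cite[Theorem~1.1]{AFR}, of which we give a new proof.
For a unit vector $h\in H$, we write $S_h=\{\hat h>0\}$.

\begin{theorem}\label{main}
If $E$ has finite perimeter in $(X,\gamma)$ and $S(x):=S_{\nu_E(x)}$, then
\begin{equation}\label{eq:main}
\lim_{t\downarrow0}\int_X\int_X
\left|\chi_E(e^{-t}x+\sqrt{1-e^{-2t}}\,y)-\chi_{S(x)}(y)\right|
d\gamma(y)\,d|D_\gamma\chi_E|(x)=0.
\end{equation}
\end{theorem}

The inner integral is the measure of the symmetric difference between $S(x)$ and
the rescaled set $E_{x,t}:=(E-e^{-t}x)/\sqrt{1-e^{-2t}}$. Since
$\gamma(E_{x,t})=T_t\chi_E(x)$ and $\gamma(S(x))=1/2$, the theorem contains the
result of \cite{AF} just quoted.

The proof in \cite{AFR} slices $E$ as in \cite{hino}, applies De~Giorgi's blow-up
and rectifiability theorems to the finite-dimensional sections, and controls the
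remaining directions with the estimates of \cite{AF} for the semigroup acting on
rectifiable measures. We need none of these tools. Put $\cos\theta=e^{-t}$, and
let $N(\theta)$ be the probability that $x\notin E$ and
$x\cos\theta+y\sin\theta\in E$, for independent $x,y$ with law $\gamma$. An
integration by parts gives the exact formula
\begin{equation}\label{eq:idea}
\frac{|D_\gamma\chi_E|(X)}{\sqrt{2\pi}}-N'(\theta)
=\int_X\int_{E_{x,t}\triangle S(x)}\bigl|\widehat{\nu_E(x)}\bigr|\,d\gamma\,
d|D_\gamma\chi_E|(x),
\end{equation}
so it is enough to show that the left hand side tends to $0$. The same
integration by parts shows this with $N(\theta)/\theta$ in place of $N'(\theta)$,
and we can pass to the derivative because $N'(\theta)/\theta$ is monotone.

The individual ingredients have a history. Rotating two independent Gaussian
variables is a device of Maurey and Pisier \cite{pisier}, also used in
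\cite[Lemma~2.3]{AF}. The bound
$N(\theta)\leq\theta|D_\gamma\chi_E|(X)/\sqrt{2\pi}$ is Ledoux's \cite{ledoux},
and it is well known, at least for regular sets in $\R^n$, that it becomes sharp
as $\theta\downarrow0$; see \cite{kane,odonnell}. The passage from $N$ to $N'$ is
the monotone density argument of Tauberian theory \cite[Section~1.7]{BGT}. The
closest computations we know are in \cite{MPPP,BMP}, where the short-time
behaviour of the heat content, in $\R^n$ and in Carnot groups, is deduced from
the blow-up theorem; here the implication is reversed. In related directions,
Mossel and Neeman \cite{MN} use first moments to correlate $E_{x,t}$ with
halfspaces when $x$ has law $\gamma$, and Ambrosio, Bru\`e and Semola \cite{ABS}
identify blow-ups in RCD spaces through the equality case of a semigroup
inequality. No result of these papers is used below.

\section{Preliminary results}

As in \cite{AFR}, $X$ is a separable Banach space and $\gamma$ is a centered
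nondegenerate Gaussian measure on its Borel $\sigma$-algebra. The facts on
Gaussian measures that we recall can be found in \cite[Chapter~2]{boga}. The map
$h\mapsto\hat h$ is a linear isometry of $H$ onto the closure of $X^*$ in
$L^2(\gamma)$, and $\hat h$ is a standard Gaussian variable when $|h|_H=1$. If
$\hat h\in X^*$, then $\hat h(k)=\langle h,k\rangle_H$ for all $k\in H$. For
$\phi$ as in \eqref{eq:def},
\begin{equation}\label{eq:gauss}
\int_X\partial_h\phi\,d\gamma=\int_X\phi\,\hat h\,d\gamma.
\end{equation}

Take a sequence in $X^*$ whose supremum is the norm of $X$, and orthonormalize it
in $L^2(\gamma)$. The resulting functionals $\hat h_i\in X^*$ separate points and
generate the Borel $\sigma$-algebra, and $(h_i)$ is an orthonormal basis of $H$
(a finite one if $\dim X<\infty$). We use the coordinates $x_i:=\hat h_i(x)$. We
denote by $\Cyl(X)$ and $\Cyl(X\times X)$ the classes of $C^1$ functions of
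finitely many coordinates which are bounded and have bounded gradient.

For any finite positive Borel measure $\sigma$ on $X$ or on $X\times X$,
\begin{equation}\label{eq:density}
\begin{gathered}
\text{every Borel function with values in $[0,1]$ is a limit in $L^1(\sigma)$}\\
\text{of functions of class $\Cyl$ with values in $[0,1]$.}
\end{gathered}
\end{equation}
Indeed, martingale convergence reduces this to functions of finitely many
coordinates, for which Lusin's theorem and mollification apply. In particular, a
finite signed Borel measure is determined by the integrals of the functions of
class $\Cyl$.

\subsection{Rotations and the OU semigroup}

For $\theta\in\R$ and $(x,y)\in X\times X$ set
$$
x^\theta:=x\cos\theta+y\sin\theta,\qquad
R_\theta(x,y):=(x^\theta,\,-x\sin\theta+y\cos\theta).
$$
The maps $R_\theta$ form a group which preserves $\Gamma:=\gamma\otimes\gamma$.
If $\theta\in[0,\pi/2)$ and $\cos\theta=e^{-t}$, Mehler's formula reads
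$T_tg(x)=\int_Xg(x^\theta)\,d\gamma(y)$.

The space $L^2(\gamma)$ is the orthogonal sum of the Wiener chaoses
$\mathcal H_k$, $k\geq0$, and $T_t$ acts on $\mathcal H_k$ as multiplication by
$e^{-kt}$ \cite[Section~2.9]{boga}. From now on $E$ is a fixed Borel set of
finite perimeter, and $\chi_E=\sum_ku_k$ with $u_k\in\mathcal H_k$. Then, for $g$
bounded and Borel,
\begin{equation}\label{eq:chaos}
\int\chi_E(x)\,g(x^\theta)\,d\Gamma=\sum_{k\geq0}\cos^k\theta\int_Xu_k\,g\,d\gamma,
\qquad 0\leq\theta<\pi/2.
\end{equation}
Here and below, integrals with no domain indicated are over $X\times X$.

\subsection{Halfspaces}

Let us write
$$
P:=|D_\gamma\chi_E|(X),\qquad m:=|D_\gamma\chi_E|\otimes\gamma,\qquad
\nu_i:=\langle\nu_E,h_i\rangle_H.
$$
Since $\sum_i\nu_i^2=1$ and the $y_i$ are orthonormal in $L^2(\gamma)$, the series
$$
\xi(x,y):=\sum_i\nu_i(x)\,y_i
$$
converges in $L^2(m)$; we fix a Borel version of its sum. For
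$|D_\gamma\chi_E|$-a.e.\ $x$ we have $\xi(x,\cdot)=\widehat{\nu_E(x)}$ in
$L^2(\gamma)$. Thus $S(x)=\{\xi(x,\cdot)>0\}$ up to a $\gamma$-negligible set, and
$\xi(x,\cdot)$ is a standard Gaussian variable. It follows that
\begin{equation}\label{eq:law}
c:=\int\xi^+\,dm=\frac{P}{\sqrt{2\pi}},\qquad
m(\{|\xi|\leq\eps\})\leq\eps P\quad\text{for all $\eps>0$.}
\end{equation}

\subsection{Differentiation along rotations}

The next lemma is the only place where \eqref{eq:def} is used.

\begin{lemma}\label{lem:parts}
For every $\Phi\in\Cyl(X\times X)$,
$$
\frac{d}{ds}\Big|_{s=0}\int\chi_E(x)\,\Phi(R_s(x,y))\,d\Gamma=-\int\Phi\,\xi\,dm.
$$
\end{lemma}

\begin{proof}
Let $n$ be so large that $\Phi$ depends only on the $x_i,y_i$ with $i\leq n$. The
derivative of $\Phi\circ R_s$ in $s$ is bounded by a constant times
$\sum_{i\leq n}(|x_i|+|y_i|)$, so we may differentiate under the integral. At
$s=0$ this derivative is
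$\sum_{i\leq n}(y_i\,\partial_{x_i}\Phi-x_i\,\partial_{y_i}\Phi)$. Applying
\eqref{eq:def} in the variable $x$ and \eqref{eq:gauss} in the variable $y$, we
find
\begin{align*}
\int\chi_E(x)\,y_i\,\partial_{x_i}\Phi\,d\Gamma
&=\int\chi_E(x)\,x_iy_i\,\Phi\,d\Gamma-\int\Phi\,\nu_i(x)\,y_i\,dm,\\
\int\chi_E(x)\,x_i\,\partial_{y_i}\Phi\,d\Gamma
&=\int\chi_E(x)\,x_iy_i\,\Phi\,d\Gamma.
\end{align*}
Subtract, sum over $i\leq n$, and let $n\to\infty$.
\end{proof}

We apply it twice, to study the functions
$$
N(\theta):=\int\bigl(\chi_E(x^\theta)-\chi_E(x)\bigr)^+\,d\Gamma,\qquad
J(\theta):=\int\chi_E(x^\theta)\,\xi\,dm.
$$

\begin{lemma}\label{lem:lower}
$\displaystyle\liminf_{\theta\downarrow0}N(\theta)/\theta\geq c$.
\end{lemma}

\begin{proof}
If $\Phi\in\Cyl(X\times X)$ and $0\leq\Phi\leq1$, the invariance of $\Gamma$ gives
$$
N(\theta)\geq\int\bigl(\chi_E(x^\theta)-\chi_E(x)\bigr)\Phi\,d\Gamma
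=\int\chi_E(x)\,(\Phi\circ R_{-\theta}-\Phi)\,d\Gamma.
$$
By Lemma~\ref{lem:parts}, the lower limit is at least $\int\Phi\,\xi\,dm$. Now let
$\Phi\to\chi_{\{\xi>0\}}$ in $L^1(|\xi|m)$, using \eqref{eq:density}.
\end{proof}

\begin{lemma}\label{lem:monotone}
For $0<\theta<\pi/2$ we have $N(\theta)=\int_0^\theta J(s)\,ds$, and
$J(\theta)/\theta$ is nonnegative and nonincreasing.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\pi/2)$ and $g\in\Cyl(X)$. The function $\Phi(x,y):=g(x^\theta)$
belongs to $\Cyl(X\times X)$, and $\Phi(R_s(x,y))=g(x^{\theta+s})$. Hence
Lemma~\ref{lem:parts} and \eqref{eq:chaos} give
\begin{equation}\label{eq:measures}
\int g(x^\theta)\,\xi\,dm=\int_Xg\,w_\theta\,d\gamma,\qquad
w_\theta:=\sin\theta\sum_{k\geq1}k\cos^{k-1}\theta\;u_k\in L^2(\gamma).
\end{equation}
(We have differentiated a power series in $\cos\theta\in(0,1)$ with bounded
coefficients.) This says that two finite signed Borel measures on $X$ agree on
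$\Cyl(X)$, namely $w_\theta\gamma$ and the image of $\xi m$ under
$(x,y)\mapsto x^\theta$. They are therefore equal, and we may take $g=\chi_E$ in
\eqref{eq:measures}. With $a_k:=\|u_k\|_{L^2(\gamma)}^2$, we obtain
$$
J(\theta)=\sin\theta\sum_{k\geq1}k\,a_k\cos^{k-1}\theta.
$$
Both $\sin\theta/\theta$ and the last sum are nonnegative and nonincreasing on
$(0,\pi/2)$, so the same holds for $J(\theta)/\theta$. Finally, since $\chi_E$
takes only the values $0$ and $1$, and $\sum_ka_k=\gamma(E)$, formula
\eqref{eq:chaos} yields
$$
N(\theta)=\int\bigl(1-\chi_E(x)\bigr)\chi_E(x^\theta)\,d\Gamma
=\sum_{k\geq1}a_k(1-\cos^k\theta)=\int_0^\theta J(s)\,ds.\qedhere
$$
\end{proof}

\section{Convergence to halfspaces}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $\delta_\theta(x,y):=|\chi_E(x^\theta)-\chi_{\{\xi>0\}}(x,y)|$. For
$\cos\theta=e^{-t}$ the double integral in \eqref{eq:main} is
$\int\delta_\theta\,dm$, and we must show that it tends to $0$ as
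$\theta\downarrow0$. The difference $\chi_{\{\xi>0\}}-\chi_E(x^\theta)$ is
nonnegative where $\xi>0$ and nonpositive elsewhere. Therefore
\begin{equation}\label{eq:deficit}
\int|\xi|\,\delta_\theta\,dm
=\int\xi\,\bigl(\chi_{\{\xi>0\}}-\chi_E(x^\theta)\bigr)\,dm=c-J(\theta),
\end{equation}
which is \eqref{eq:idea}. In particular $J\leq c$.

Fix $\lambda>1$ and let $\lambda\theta<\pi/2$. We use Lemma~\ref{lem:monotone},
bounding $J(s)$ by $c$ for $s\leq\theta$ and by $J(\theta)s/\theta$ for
$s\geq\theta$:
$$
\frac{N(\lambda\theta)}{\theta}=\frac1\theta\int_0^{\lambda\theta}J(s)\,ds
\leq c+\frac{\lambda^2-1}{2}\,J(\theta).
$$
By Lemma~\ref{lem:lower}, the lower limit of the left hand side as
$\theta\downarrow0$ is at least $\lambda c$. Hence
$\liminf_{\theta\downarrow0}J(\theta)\geq2c/(\lambda+1)$, and letting
$\lambda\downarrow1$ we get $J(\theta)\to c$.

To conclude, we split the integral according to whether $|\xi|\leq\eps$ or
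$|\xi|>\eps$. By \eqref{eq:law} and \eqref{eq:deficit},
\begin{equation}\label{eq:final}
\int\delta_\theta\,dm\leq\eps P+\frac{c-J(\theta)}{\eps}.
\end{equation}
Let first $\theta\downarrow0$ and then $\eps\downarrow0$.
\end{proof}

\begin{remark}{\rm
The argument also gives a dimension-free estimate. Assume $P>0$, and let
$\eta(\theta):=1-N(\theta)/(c\theta)\geq0$ be the relative deficit in Ledoux's
inequality; it tends to $0$ with $\theta$, by Lemma~\ref{lem:lower}. Then
$$
\int_X\gamma\bigl(E_{x,t}\triangle S(x)\bigr)\,d|D_\gamma\chi_E|(x)
\leq2P\,\eta(2\theta)^{1/4},\qquad \theta=\arccos e^{-t}\in(0,\pi/4).
$$
Indeed, put $b:=1-J(\theta)/c\in[0,1]$. By Lemma~\ref{lem:monotone},
$1-J(s)/c\geq b-(s-\theta)/\theta$ for $\theta\leq s\leq(1+b)\theta$. Since
$J\leq c$, it follows that
$2\theta\,\eta(2\theta)=\int_0^{2\theta}(1-J/c)\,ds\geq\theta b^2/2$, that is,
$b\leq2\sqrt{\eta(2\theta)}$. Optimizing in $\eps$, \eqref{eq:final} gives the
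bound $2\sqrt{Pcb}\leq2P\,\eta(2\theta)^{1/4}$.}
\end{remark}

\end{document}
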